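\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix,10pt]{revtex4-2}
\usepackage{bm,braket,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\openone}
\begin{document}

\title{Maximal quantum imaginarity in black hole quantum atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The imaginarity of Dirac modes in the quantum atmosphere of a Schwarzschild black hole has been evaluated for special input states. We determine how much of it can survive when the input is arbitrary. For any number $N$ of observers, at any radii and with any choice of exterior or interior modes, we obtain the exact maximum of the geometric imaginarity over all input states. One product state attains all these maxima at once. This gives a tight, temperature-independent trade-off between the accessible and inaccessible regions, and a complete classification of the radial profiles of the maximum. For two observers the cross-region maximum has a valley, where the states studied earlier have a peak. We also find the exact maximal robustness of imaginarity for two observers, and the exact optimal probability of extracting a maximally imaginary qubit for even $N$, a task for which entanglement is necessary. The relative-entropy imaginarity is bounded on both sides for every $N$. The central step is a proof that the minimum output fidelity of the amplitude-damping channel is multiplicative with that of every other channel.
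\end{abstract}

\maketitle

\section{INTRODUCTION}

Quantum imaginarity measures the departure of a density matrix from being real in a fixed basis. Complex amplitudes have observable consequences in quantum networks \cite{Renou}, and Hickey and Gour made them the subject of a resource theory in which real states and real Kraus operators are free \cite{HG}. Its standard quantifiers are the relative-entropy imaginarity \cite{Xue}, the geometric imaginarity \cite{WuPRA,Kondra} and the robustness of imaginarity \cite{HG,WuPRL}. The last two govern probabilistic state conversion and deterministic distillation, respectively.

Hawking radiation \cite{Hawking} acts as noise on the modes held by an observer outside a black hole. Giddings argued that the radiation originates in a quantum atmosphere whose thickness is comparable to the horizon radius $r_h$ \cite{Giddings}. The local temperature of Ref.~\cite{EK} peaks inside this region, and the peak leaves a signature in quantum correlations \cite{KS}.

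Imaginarity entered this subject recently. Its nonlocal advantage and assisted distillation in Schwarzschild spacetime were studied in Ref.~\cite{Yu}, and trade-off relations for one family of tripartite states were derived in Ref.~\cite{LYH}. The closest work to ours is that of Sun and Huang \cite{SH}, who evaluated the three quantifiers in the atmosphere for the inputs
\begin{equation}
\cos\tfrac{\theta}{2}\ket{00}+e^{i\phi}\sin\tfrac{\theta}{2}\ket{11}.
\label{eq:family}
\end{equation}
They observed a radial valley for the accessible state, and peaks for the cross-region and inaccessible states. Li and Liu \cite{LL} showed that exterior and interior channels are ordered oppositely under post-processing. This fixes the direction in which a resource changes for any input, provided all retained modes lie on the same side of the horizon. As they point out, it determines neither the value of the resource nor its behavior when the modes lie on both sides. The decay of imaginarity under amplitude damping has also been computed for single qubits and selected two-qubit states \cite{Guo,HanHu}.

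These results leave open how much imaginarity the observers can keep if they choose their state freely. An entangled input might protect it, as an error-correcting code does. Such an advantage cannot be excluded on general grounds: two channels, neither of which has a pair of orthogonal outputs, can have such a pair when used together \cite{CCH,Duan}. For amplitude damping, the additivity of the Holevo capacity was established recently \cite{Tang,OAI}, and the transmission of one bit with two channel uses was studied in Ref.~\cite{Chapman}. The quantity needed here is a different one, the smallest fidelity between two outputs of many channel uses.

In this work we prove that this fidelity is multiplicative (Theorem~\ref{thm:mult}), which to our knowledge is new. From it we obtain the maximal geometric imaginarity for every $N$ (Theorem~\ref{thm:geo}) and the optimal probability of distilling a maximally imaginary qubit (Theorem~\ref{thm:herald}). A separate argument gives the maximal robustness for two observers (Theorem~\ref{thm:rob}). All results are analytic.

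Section II describes the model. Section III states the fidelity theorem and applies it to the three quantifiers in turn. Section IV summarizes the results and their limits. The longer proofs are in the Appendices.

\section{DIRAC MODES IN SCHWARZSCHILD SPACETIME}

We set $G=c=\hbar=k_B=1$. The Schwarzschild metric is
\begin{equation}
ds^2=-\Big(1-\frac{r_h}{r}\Big)d\tau^2+\Big(1-\frac{r_h}{r}\Big)^{-1}dr^2+r^2d\Omega^2,
\end{equation}
and the Hawking temperature is $T_H=1/(4\pi r_h)$. In the single-mode description \cite{Alsing,SH}, a Kruskal mode of frequency $\omega$ splits into an exterior mode (Region I) and an interior mode (Region II):
\begin{equation}
\begin{aligned}
\ket0&\mapsto\sqrt{1-t}\,\ket0_\I\ket0_\II+\sqrt t\,\ket1_\I\ket1_\II,\\
\ket1&\mapsto\ket1_\I\ket0_\II,
\end{aligned}
\label{eq:V}
\end{equation}
where $t=(e^{\omega/T}+1)^{-1}<1/2$. As in Refs.~\cite{SH,LL}, the modes are treated as qubits combined by ordinary tensor products. Imaginarity refers to the occupation basis.

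In the atmosphere, $T$ is the Hartle--Hawking local temperature \cite{EK,SH}. With $x=r_h/r$ it reads $T_{HH}=T_H\sqrt{H(x)}$, where
\begin{equation}
H(x)=(1-x)\big[1+2x+x^2(9+4D_{HH}+36\ln x)\big].
\label{eq:H}
\end{equation}
We assume $D_{HH}\ge D_c\simeq23.03$. Then $t(r)$ increases strictly from $0$ at the horizon to a maximum $t_*$ at a radius $r_*<3r_h/2$. Beyond $r_*$ it decreases strictly to $t_\infty=(e^{\omega/T_H}+1)^{-1}$. This shape is known, and Appendix~\ref{app:T} gives a short derivation.

For $0\le\eta\le1$, let $\A_\eta$ be the amplitude-damping channel with Kraus operators
\begin{equation}
\sqrt\eta\,\ket0\!\bra0+\ket1\!\bra1,\qquad \sqrt{1-\eta}\,\ket1\!\bra0 .
\label{eq:kraus}
\end{equation}
Its adjoint fixes $\id$ and satisfies
\begin{equation}
\A_\eta^\dagger(\sigma_{x,y})=\sqrt\eta\,\sigma_{x,y},\quad
\A_\eta^\dagger(\sigma_z)=\eta\sigma_z-(1-\eta)\id .
\label{eq:adj}
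\end{equation}
Keeping the exterior mode in Eq.~\eqref{eq:V} gives $\A_{1-t}$. Keeping the interior mode gives $\A_t$ followed by $\sigma_x$. This last unitary is real and changes none of the quantities below, so we omit it. The same calculation shows that $\A_{1-\eta}$ is complementary to $\A_\eta$, up to $\sigma_x$, for every $\eta\in[0,1]$.

\section{MAXIMAL IMAGINARITY IN BLACK HOLE QUANTUM ATMOSPHERE}

Let $N$ observers share an arbitrary $N$-qubit state $\rho$. Observer $j$ has the parameter $t_j$, set by that observer's radius and frequency. For $S\subseteq\{1,\dots,N\}$, we retain the exterior modes of the observers in $S$ and the interior modes of the others. The reduced state of this sector is
\begin{equation}
\rho_S=\Big(\bigotimes_{j=1}^N\A_{\eta_j}\Big)(\rho),\qquad
\eta_j=\begin{cases}1-t_j,&j\in S,\\ t_j,&j\notin S.\end{cases}
\end{equation}
We write $\rho_\I$ for the fully accessible state and $\rho_\II$ for the fully inaccessible state. A superscript ``max'' denotes the maximum of a quantifier of $\rho_S$ over all inputs $\rho$. The results are expressed through
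\begin{equation}
G_S=\prod_{j=1}^N\sqrt{1-\eta_j}=\prod_{j\in S}\sqrt{t_j}\prod_{j\notin S}\sqrt{1-t_j}.
\end{equation}

Let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ be the Uhlmann fidelity, whose standard properties can be found in Ref.~\cite{Watrous}. For a channel $\Lambda$, define
\begin{equation}
f(\Lambda)=\min_{\rho,\sigma}\sqrt{F\big(\Lambda(\rho),\Lambda(\sigma)\big)} .
\end{equation}

\begin{theorem}\label{thm:mult}
For every $\eta\in[0,1]$ and every channel $\Lambda$ between finite-dimensional systems,
\begin{equation}
f(\A_\eta\otimes\Lambda)=\sqrt{1-\eta}\;f(\Lambda).
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:mult}. It passes to the complementary channel and removes the damped qubit by means of a suitably chosen equatorial test operator.

The channels $\A_\eta$ are real, so $\rho_S^*$ is the output for the input $\rho^*$. Applying Theorem~\ref{thm:mult} $N$ times therefore gives, for every input,
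\begin{equation}
\sqrt{F(\rho_S,\rho_S^*)}\ \ge\ G_S .
\label{eq:floor}
\end{equation}
To see that this is sharp, let $\ket{\pm i}=(\ket0\pm i\ket1)/\sqrt2$. For qubits, $F(\rho,\sigma)=\tr\rho\sigma+2\sqrt{\det\rho\det\sigma}$. Hence a qubit with Bloch vector $(b_x,b_y,b_z)$ has fidelity $1-b_y^2$ with its conjugate. The output of $\A_\eta$ for the input $\ket{+i}$ has Bloch vector $(0,\sqrt\eta,\eta-1)$, so this fidelity equals $1-\eta$. The fidelity is multiplicative on product states. Thus $\ket{+i}^{\otimes N}$ attains equality in Eq.~\eqref{eq:floor} for every $S$ and all $t_j$.

\subsection*{A. Relative-entropy imaginarity}

The relative-entropy imaginarity is $\mathcal I_r(\rho)=S(\mathrm{Re}\,\rho)-S(\rho)$, where $\mathrm{Re}\,\rho=(\rho+\rho^*)/2$ \cite{Xue}. Entropies are in bits, and $h_2$ denotes the binary entropy.

\begin{corollary}\label{cor:rel}
For every $N$ and $S$,
\begin{equation}
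1-\log_2(1+G_S)\le\mathcal I_r^{\max}\le h_2\Big(\frac{1-G_S}{2}\Big).
\label{eq:rel}
\end{equation}
In the fully inaccessible sector, with $N$ fixed and a common $t\to0$,
\begin{equation}
\mathcal I_r^{\max}=\frac{Nt}{4}\log_2\frac1t+O(t).
\label{eq:relasy}
\end{equation}
\end{corollary}

\begin{proof}
Put $c=\sqrt{F(\rho_S,\rho_S^*)}$. The quantity $\mathcal I_r(\rho_S)$ is the Holevo information of the equiprobable pair $\{\rho_S,\rho_S^*\}$. By Uhlmann's theorem this pair has purifications with overlap $c$. Since a partial trace cannot increase the Holevo information, $\mathcal I_r(\rho_S)\le h_2((1-c)/2)$, a known bound \cite{Roga}. Equation~\eqref{eq:floor} now gives the upper bound.

The same quantity is the relative entropy $D(\rho_S\|\mathrm{Re}\,\rho_S)$, which is at least $-\log_2F(\rho_S,\mathrm{Re}\,\rho_S)$ \cite{ML}. The state $\mathrm{Re}\,\rho_S$ is at the same Bures angle from $\rho_S$ and $\rho_S^*$. The triangle inequality then gives $F(\rho_S,\mathrm{Re}\,\rho_S)\le(1+c)/2$. The input $\ket{+i}^{\otimes N}$ has $c=G_S$, which proves the lower bound.

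For Eq.~\eqref{eq:relasy}, insert $G_S=(1-t)^{N/2}$ in the upper bound. For the matching lower bound, let $\xi=\A_t(\ket{+i}\!\bra{+i})$. From $\det\xi=t(1-t)/4$ we get $S(\xi)=\frac t4\log_2\frac1t+O(t)$. Because $\xi^*=\sigma_z\xi\sigma_z$, the state $\mathrm{Re}(\xi^{\otimes N})$ commutes with $\sigma_z^{\otimes N}$. Its two parity blocks have weights $[1\pm(1-t)^N]/2$, so its entropy is at least $\frac{Nt}2\log_2\frac1t+O(t)$. Subtracting $NS(\xi)$ completes the proof.
\end{proof}

Equation~\eqref{eq:relasy} describes the approach to the horizon, where $t\to0$, as well as the regime of large $\omega r_h$.

\subsection*{B. Geometric imaginarity}

The geometric imaginarity can be written as \cite{Kondra}
\begin{equation}
\mathcal I_g(\rho)=\tfrac12\Big(1-\sqrt{F(\rho,\rho^*)}\Big).
\end{equation}
Equation~\eqref{eq:floor} and its equality case give our main result.

\begin{theorem}\label{thm:geo}
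For every $N$, every sector $S$ and all $t_1,\dots,t_N$,
\begin{equation}
\mathcal I_g^{\max}=\frac12\Big(1-\prod_{j\in S}\sqrt{t_j}\prod_{j\notin S}\sqrt{1-t_j}\Big).
\label{eq:main}
\end{equation}
The input $\ket{+i}^{\otimes N}$ attains the maximum in all sectors and at all radii simultaneously.
\end{theorem}

Thus no entangled encoding preserves more geometric imaginarity than a product state. In the rest of this subsection the observers share the same radius and frequency, so that $t_j=t$.

\begin{corollary}\label{cor:trade}
Every $N$-qubit input satisfies
\begin{equation}
\big[1-2\mathcal I_g(\rho_\I)\big]^{2/N}+\big[1-2\mathcal I_g(\rho_\II)\big]^{2/N}\ge1,
\label{eq:trade}
\end{equation}
and equality is attained at every radius.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:geo}, the two terms are at least $t$ and $1-t$, with equality for $\ket{+i}^{\otimes N}$.
\end{proof}

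For two observers, Eq.~\eqref{eq:trade} becomes
\begin{equation}
\mathcal I_g(\rho_{A_\I B_\I})+\mathcal I_g(\rho_{A_\II B_\II})\le\tfrac12 .
\end{equation}
The two regions together hold at most the value of one maximally imaginary qubit. For large $N$ and fixed $t>0$, however, each of them can approach $1/2$.

We next turn to the radial dependence.

\begin{corollary}\label{cor:radial}
Suppose that $k$ exterior and $N-k$ interior modes are retained. As a function of $r$, $\mathcal I_g^{\max}$ behaves as follows.

(i) If $k=0$, it has a single peak, at $r_*$.

(ii) If $k/N\ge t_*$, it has a single valley, at $r_*$. This case includes every $k\ge N/2$.

(iii) If $0<k/N<t_*$, it has a local maximum at $r_*$ and one minimum between $r_h$ and $r_*$. It has a second minimum, beyond $r_*$, exactly when $k/N>t_\infty$. These minima lie where $t(r)=k/N$, and have the value $\frac12\big(1-2^{-Nh_2(k/N)/2}\big)$.
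\end{corollary}

\begin{proof}
The function $G_S^2=t^k(1-t)^{N-k}$ increases strictly for $t<k/N$ and decreases strictly for $t>k/N$. Its maximum is $2^{-Nh_2(k/N)}$. Now compose it with $t(r)$, which rises from $0$ to $t_*<1/2$ and then falls toward $t_\infty$.
\end{proof}

For $N=2$ and $k=1$, the maximum has a valley. Since one fixed input attains it at all radii, the cross-region peak found in Ref.~\cite{SH} is a property of the family \eqref{eq:family} and does not hold for general inputs.

The height of the inaccessible peak is $[1-(1-t_*)^{N/2}]/2$, and the depth of the accessible valley is $t_*^{N/2}/2$. Both increase with $D_{HH}$ and decrease with $\omega r_h$, because $t_*$ does (Appendix~\ref{app:T}). The parameter trends reported in Ref.~\cite{SH} therefore hold for the optimum at every $N$.

Theorem~\ref{thm:geo} also solves an operational problem. Let $P(\rho_S)$ be the largest probability with which a real instrument, acting jointly on the retained modes, turns $\rho_S$ into exactly $\ket{+i}$ and signals its success.

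\begin{theorem}\label{thm:herald}
Let all retained modes have the same parameter $\eta\in(0,1)$. Then $P^{\max}\le1-(1-\eta)^{N/2}$, with equality for every even $N$. Every fully separable input has $P=0$.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the successful branch of a real instrument, with $\mathcal L(\rho_S)=p\ket{+i}\!\bra{+i}$. Conjugation gives $\mathcal L(\rho_S^*)=p\ket{-i}\!\bra{-i}$. These two outputs are orthogonal, and the failure branch has weight $1-p$ for both inputs. Monotonicity of the fidelity yields $\sqrt{F(\rho_S,\rho_S^*)}\le1-p$, which is the conversion bound of Ref.~\cite{WuPRA}. By Eq.~\eqref{eq:floor}, $p\le1-(1-\eta)^{N/2}$.

For even $N$, use the dual-rail encoding \cite{CY} and prepare $N/2$ copies of $\ket d=(\ket{01}+i\ket{10})/\sqrt2$. Each pair evolves into
\begin{equation}
\eta\ket d\!\bra d+(1-\eta)\ket{11}\!\bra{11}.
\end{equation}
The real Kraus operator $\ket0\!\bra{01}+\ket1\!\bra{10}$ produces $\ket{+i}$ from such a pair with probability $\eta$. All pairs fail with probability $(1-\eta)^{N/2}$, so the bound is attained.

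Finally, $\det\A_\eta(\ket v\!\bra v)=\eta(1-\eta)|\langle0|v\rangle|^4$. The output of a pure qubit therefore has full rank or equals $\ket1\!\bra1$. In both cases its support is invariant under conjugation. Tensor products and mixtures preserve this property. For a fully separable input we thus have $\rho_S^*\le C\rho_S$ for some finite $C$. Applying $\mathcal L$ gives $p\ket{-i}\!\bra{-i}\le Cp\ket{+i}\!\bra{+i}$, which forces $p=0$.
\end{proof}

For even $N$, the exterior observers therefore fail with optimal probability exactly $t(r)^{N/2}$. Entanglement cannot raise $\mathcal I_g^{\max}$, but it is required to convert that imaginarity into a noiseless qubit.

\subsection*{C. Robustness-based imaginarity}

The robustness of imaginarity equals $\mathcal R(\rho)=\frac12\|\rho-\rho^*\|_1$. The best fidelity with $\ket{+i}$ that deterministic real operations can reach is $(1+\mathcal R)/2$ \cite{WuPRL,WuPRA}. The Fuchs--van de Graaf inequalities \cite{Watrous} state that $1-\sqrt F\le\mathcal R\le\sqrt{1-F}$, where $F=F(\rho,\rho^*)$. With Eq.~\eqref{eq:floor} and its equality case, they give for every $N$ and $S$
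\begin{equation}
1-G_S\le\mathcal R^{\max}\le\sqrt{1-G_S^2}.
\label{eq:robN}
\end{equation}

In the fully inaccessible sector with a common $t$, the upper bound is asymptotically exact as $t\to0$:
\begin{equation}
\sqrt{Nt}\,(1-t/2)^{N-1}\le\mathcal R^{\max}\le\sqrt{Nt}.
\label{eq:robasy}
\end{equation}
The right inequality follows from $1-(1-t)^N\le Nt$. For the left one, consider
\begin{equation}
U=\frac1{\sqrt N}\sum_{j}\sigma_y^{(j)}\prod_{l\ne j}\ket1\!\bra1^{(l)} .
\end{equation}
It equals $i\ket{1\cdots1}\!\bra w-i\ket w\!\bra{1\cdots1}$, where $\ket w$ is the normalized uniform superposition of the strings with one zero. Thus $U$ is Hermitian, purely imaginary and of norm one, and so $\mathcal R(\rho_S)\ge\tr(U\rho_S)$. For the input $\ket{+i}^{\otimes N}$ this expectation is $\sqrt{Nt}\,(1-t/2)^{N-1}$.

For two observers, the setting of Ref.~\cite{SH}, the maximum can be found exactly.

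\begin{theorem}\label{thm:rob}
For $N=2$ and $\eta_1\eta_2<1$,
\begin{equation}
\mathcal R^{\max}=\sqrt{\frac{\eta_1+\eta_2-2\eta_1\eta_2}{1-\eta_1\eta_2}} .
\label{eq:rob2}
\end{equation}
The maximum is attained by the product state with Bloch vectors $(0,\sqrt{1-z_*^2},-z_*)$ and $(0,1,0)$, where $z_*=\eta_2(1-\eta_1)/(1-\eta_1\eta_2)$.
\end{theorem}

The proof is given in Appendix~\ref{app:rob}. Table~\ref{tab:two} collects the two-observer maxima. The entries are monotonic in $t$ on $[0,1/2)$, so their extrema all lie at $r_*$. As $t\to0$, the family \eqref{eq:family} reaches an inaccessible robustness of only $t$, whereas the optimum is asymptotic to $\sqrt{2t}$. In the accessible region the family loses at least $t$, whereas the optimal loss is asymptotic to $t/4$.

\begin{table}[htb]
\begin{ruledtabular}
\begin{tabular}{ccccc}
Sector & $\mathcal I_g^{\max}$ & $\mathcal R^{\max}$ & Profile & $\mathcal R$ of Ref.~\cite{SH}\\
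\hline
$A_\I B_\I$ & $\frac{1-t}{2}$ & $\sqrt{\frac{2(1-t)}{2-t}}$ & valley & $1-t$\\[6pt]
$A_\I B_\II$ & $\frac{1-\sqrt u}{2}$ & $\sqrt{\frac{1-2u}{1-u}}$ & valley & $\sqrt u$\\[6pt]
$A_\II B_\II$ & $\frac t2$ & $\sqrt{\frac{2t}{1+t}}$ & peak & $t$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:two}Maxima over all two-qubit inputs at a common radius, with $u=t(1-t)$, and the radial profile of these maxima. The last column is the robustness obtained in Ref.~\cite{SH}, maximized over $\theta$ and $\phi$.}
\end{table}

\section{CONCLUSIONS AND DISCUSSIONS}

We have determined the largest geometric imaginarity that $N$ Dirac modes can carry in any sector of the Schwarzschild quantum atmosphere. Equation~\eqref{eq:main} holds for all inputs and is attained by one product state. It implies the tight trade-off \eqref{eq:trade}, classifies the radial profiles of the optimum, and fixes the optimal probability of exact distillation for even $N$. For two observers we have also found the maximal robustness in all three sectors.

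Apart from the radial statements, the proofs use only the form of the mode transformation \eqref{eq:V}. They apply equally to the Unruh effect, to other black holes described by that transformation, and to amplitude damping in the laboratory.

Several questions remain. We have not found the exact maximum of $\mathcal I_r$, or that of $\mathcal R$ for $N\ge3$. For these we have the bounds \eqref{eq:rel} and \eqref{eq:robN} and the sharp asymptotics \eqref{eq:relasy} and \eqref{eq:robasy}. The optimal distillation probability for odd $N$ is also open. Finally, our results concern the tensor-product single-mode model. A treatment with anticommuting modes would require a further argument.

\appendix

\section{Proof of Theorem~\ref{thm:mult}}\label{app:mult}

For a linear map $\Theta$ between finite-dimensional matrix algebras, define
\begin{equation}
m(\Theta)=\min_{\|\psi\|=\|\varphi\|=1}\big\|\Theta(\ket\psi\!\bra\varphi)\big\|_1 .
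\end{equation}
We first recall the standard relation between output fidelity and the complementary channel. Its counterpart for the \emph{maximum} output fidelity is discussed in Ref.~\cite{Rosgen}.

\begin{lemma}\label{lem:comp}
If $\Lambda^c$ is complementary to the channel $\Lambda$, then $f(\Lambda)=m(\Lambda^c)$.
\end{lemma}

\begin{proof}
Let $V$ be the Stinespring isometry, and let $\psi,\varphi$ be unit vectors. By Uhlmann's theorem, the square root of the fidelity of their outputs is
\begin{equation}
\max_U\big|\bra\varphi V^\dagger(\id\otimes U)V\ket\psi\big|
=\big\|\Lambda^c(\ket\psi\!\bra\varphi)\big\|_1,
\end{equation}
where $U$ ranges over the unitaries on the environment. Since $\sqrt F$ is jointly concave, the minimum defining $f$ is attained on pure inputs.
\end{proof}

The new ingredient is the following inequality.

\begin{lemma}\label{lem:key}
For $0\le g<1$ and every linear map $\Theta$,
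\begin{equation}
m(\A_{g^2}\otimes\Theta)\ge g\,m(\Theta).
\end{equation}
\end{lemma}

\begin{proof}
Fix unit vectors $\psi,\varphi$ and put
\begin{equation}
Y=(\A_{g^2}\otimes\Theta)(\ket\psi\!\bra\varphi).
\end{equation}
For a unit vector $\bm n$ in the $xy$ plane, let $\sigma_n=\bm n\cdot\bm\sigma$ and $\ket n\!\bra n=(\id+\sigma_n)/2$. Introduce
\begin{equation}
W_n=g\id+\sigma_n,\qquad M_n=\id+g\sigma_n .
\end{equation}
The operator $M_n$ is positive and commutes with $\sigma_n$. Using also Eq.~\eqref{eq:adj}, we have
\begin{equation}
W_n=M_n^{1/2}\sigma_nM_n^{1/2},\qquad
\A_{g^2}^\dagger(W_n)=2g\ket n\!\bra n .
\label{eq:W}
\end{equation}
We estimate the trace norm of
\begin{equation}
Y_n=\tr_1\big[(W_n\otimes\id)Y\big]
\end{equation}
from both sides, where $\tr_1$ is the trace over the qubit.

\emph{Lower bound.} The second identity in Eq.~\eqref{eq:W} gives $Y_n=g\,\Theta(\ket{\psi_n}\!\bra{\varphi_n})$. Here $\ket{\psi_n}=\sqrt2(\bra n\otimes\id)\ket\psi$, and $\varphi_n$ is defined in the same way. Let $\bm u$ and $\bm v$ be the Bloch vectors of the qubit in $\psi$ and $\varphi$. Then $\|\psi_n\|^2=1+\bm n\cdot\bm u$ and $\|\varphi_n\|^2=1+\bm n\cdot\bm v$. Hence
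\begin{equation}
\|Y_n\|_1\ge g\,m(\Theta)\sqrt{(1+\bm n\cdot\bm u)(1+\bm n\cdot\bm v)} .
\label{eq:low}
\end{equation}

\emph{Upper bound.} Take a singular value decomposition $Y=\sum_ks_k\ket{x_k}\!\bra{y_k}$. Let $\bm a$ and $\bm b$ be the Bloch vectors of the qubit in the states
\begin{equation}
\frac{\sum_ks_k\ket{x_k}\!\bra{x_k}}{\|Y\|_1},\qquad
\frac{\sum_ks_k\ket{y_k}\!\bra{y_k}}{\|Y\|_1}.
\end{equation}
If $Y=0$, set $\bm a=\bm b=0$. These vectors do not depend on $\bm n$. For any unitary $B$ on the second factor, $\sigma_n\otimes B$ is unitary. The first identity in Eq.~\eqref{eq:W} and the Cauchy--Schwarz inequality then give
\begin{align}
|\tr BY_n|&=\Big|\sum_ks_k\bra{y_k}W_n\otimes B\ket{x_k}\Big|\nonumber\\
&\le\Big(\sum_ks_k\bra{x_k}M_n\otimes\id\ket{x_k}\Big)^{1/2}\nonumber\\
&\quad\times\Big(\sum_ks_k\bra{y_k}M_n\otimes\id\ket{y_k}\Big)^{1/2}.
\end{align}
Maximizing over $B$, we obtain
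\begin{equation}
\|Y_n\|_1\le\|Y\|_1\sqrt{(1+g\,\bm n\cdot\bm a)(1+g\,\bm n\cdot\bm b)} .
\label{eq:up}
\end{equation}

\emph{Choice of direction.} Consider the two conditions
\begin{equation}
\bm n\cdot(\bm u-g\bm a)\ge0,\qquad \bm n\cdot(\bm v-g\bm b)\ge0 .
\end{equation}
Each holds on a closed half of the unit circle, or on the whole circle. Two closed half circles always intersect, so some $\bm n$ satisfies both. For this $\bm n$, the square root in Eq.~\eqref{eq:low} is at least the one in Eq.~\eqref{eq:up}, and the latter is at least $1-g>0$. Comparing the two bounds gives $\|Y\|_1\ge g\,m(\Theta)$.
\end{proof}

We can now prove Theorem~\ref{thm:mult}. For $\eta=0$ the channel $\A_\eta$ has a constant output, and the claim is immediate. Let $\eta>0$. Up to a unitary on its output, $\A_{1-\eta}\otimes\Lambda^c$ is complementary to $\A_\eta\otimes\Lambda$. Lemma~\ref{lem:comp}, and Lemma~\ref{lem:key} with $g=\sqrt{1-\eta}$, give
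\begin{align}
f(\A_\eta\otimes\Lambda)&=m(\A_{1-\eta}\otimes\Lambda^c)\nonumber\\
&\ge\sqrt{1-\eta}\;m(\Lambda^c)=\sqrt{1-\eta}\;f(\Lambda).
\end{align}
For the reverse inequality, let $\rho,\sigma$ be optimal inputs for $\Lambda$, and use $\ket{+i}\!\bra{+i}\otimes\rho$ and $\ket{-i}\!\bra{-i}\otimes\sigma$. The outputs of $\A_\eta$ for $\ket{\pm i}$ have fidelity $1-\eta$, as computed in Sec.~III. This completes the proof.

\section{Proof of Theorem~\ref{thm:rob}}\label{app:rob}

The six imaginary two-qubit Pauli operators form the triples
\begin{align}
\bm P&=(\sigma_y\otimes\id,\ \sigma_x\otimes\sigma_y,\ \sigma_z\otimes\sigma_y),\nonumber\\
\bm Q&=(\id\otimes\sigma_y,\ \sigma_y\otimes\sigma_x,\ \sigma_y\otimes\sigma_z).
\end{align}
Distinct members of one triple anticommute, and the two triples commute with each other. For a state $\rho$, set $\bm p=\tr(\rho\bm P)$ and $\bm q=\tr(\rho\bm Q)$. Then
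\begin{equation}
\rho-\rho^*=\tfrac12(\bm p\cdot\bm P+\bm q\cdot\bm Q).
\end{equation}
The operators $\bm p\cdot\bm P$ and $\bm q\cdot\bm Q$ commute, and their squares are $|\bm p|^2\id$ and $|\bm q|^2\id$. Both operators and their product are traceless. Their sum therefore has the four eigenvalues $\pm|\bm p|\pm|\bm q|$, and
\begin{equation}
\mathcal R(\rho)=\max\{|\bm p|,|\bm q|\}.
\end{equation}
In particular, $|\bm p|,|\bm q|\le1$.

Let $\bm p'$ and $\bm q'$ be the corresponding vectors of $\rho_S$. By Eq.~\eqref{eq:adj},
\begin{equation}
|\bm p'|^2=\eta_1p_1^2+\eta_1\eta_2p_2^2+\eta_2\big[\eta_1p_3-(1-\eta_1)q_1\big]^2 .
\end{equation}
Put $z=|p_3|$, and denote the right side of Eq.~\eqref{eq:rob2} by $R_0$. Using $p_1^2+p_2^2\le1-z^2$ and $|q_1|\le1$, and then completing the square, we find
\begin{align}
|\bm p'|^2&\le\eta_1(1-z^2)+\eta_2(\eta_1z+1-\eta_1)^2\nonumber\\
&=R_0^2-\eta_1(1-\eta_1\eta_2)(z-z_*)^2\le R_0^2 .
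\label{eq:square}
\end{align}
Exchanging the qubits exchanges $\bm P$ and $\bm Q$ and leaves $R_0$ unchanged. Hence $|\bm q'|\le R_0$ as well, and $\mathcal R(\rho_S)\le R_0$.

Since $\eta_2\le1$, we have $0\le z_*\le1$, so the product state in the theorem exists. It has $\bm p=(\sqrt{1-z_*^2},0,-z_*)$ and $q_1=1$. Both inequalities in Eq.~\eqref{eq:square} are then equalities, which completes the proof.

\section{Shape of the local temperature}\label{app:T}

Put $K=9+4D_{HH}$. Differentiating Eq.~\eqref{eq:H} gives $H'(2/3)=19/3$ and, for $x\ne2/3$,
\begin{align}
H'(x)&=x(2-3x)\,[K-\kappa(x)],\\
\kappa(x)&=-36\ln x-12-\frac1{2x}+\frac{19}{2(3x-2)} .
\end{align}
On $(0,2/3)$, $\kappa$ tends to $-\infty$ at both ends and so has a finite maximum $K_c$. The threshold quoted in Sec.~II is $D_c=(K_c-9)/4$. For $K\ge K_c$, we have $H'\ge0$ on this interval. Its zeros are isolated, so $H$ increases strictly there.

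On $(2/3,1]$,
\begin{equation}
\kappa'(x)=-\frac{36}{x}+\frac1{2x^2}-\frac{57}{2(3x-2)^2}<0,
\end{equation}
and $\kappa$ falls from $+\infty$ to $-3$. The equation $\kappa(x)=K$ thus has exactly one root $x_*\in(2/3,1)$. The function $H$ increases before this root and decreases after it. Together with $H(0^+)=1$ and $H(1)=0$, this gives the stated shape of $t(r)$, with $r_*=r_h/x_*<3r_h/2$.

Finally,
\begin{equation}
t_*=\Big[\exp\Big(\frac{4\pi\omega r_h}{\sqrt{H(x_*)}}\Big)+1\Big]^{-1}.
\end{equation}
For each $x\in(0,1)$, $H(x)$ increases strictly with $D_{HH}$, and hence so does its maximum $H(x_*)$. Therefore $t_*$ increases with $D_{HH}$ and decreases with $\omega r_h$.

\begin{thebibliography}{99}
\bibitem{Renou} M.-O. Renou \emph{et al.}, Nature \textbf{600}, 625 (2021).
\bibitem{HG} A. Hickey and G. Gour, J. Phys. A \textbf{51}, 414009 (2018).
\bibitem{Xue} S. Xue, J. Guo, P. Li, M. Ye, and Y. Li, Quantum Inf. Process. \textbf{20}, 383 (2021).
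\bibitem{WuPRA} K.-D. Wu \emph{et al.}, Phys. Rev. A \textbf{103}, 032401 (2021).
\bibitem{Kondra} T. V. Kondra, C. Datta, and A. Streltsov, Real quantum operations and state transformations, arXiv:2210.15820.
\bibitem{WuPRL} K.-D. Wu \emph{et al.}, Phys. Rev. Lett. \textbf{126}, 090401 (2021).
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Giddings} S. B. Giddings, Phys. Lett. B \textbf{754}, 39 (2016).
\bibitem{EK} M. Eune and W. Kim, Phys. Lett. B \textbf{798}, 135020 (2019).
\bibitem{KS} A. Z. Kaczmarek and D. Szcz\c{e}\'sniak, Phys. Lett. B \textbf{848}, 138364 (2024).
\bibitem{Yu} B. Yu, X.-Y. Yang, X. Hu, Z.-X. Jin, and X. Huang, arXiv:2604.03633.
\bibitem{LYH} S. Li, Y. Yuan, and X. Huang, Performance of quantum imaginarity in black hole spacetime, arXiv:2609.00573.
\bibitem{SH} R. Sun and X. Huang, Evolution of quantum imaginarity in black hole quantum atmosphere, arXiv:2609.17314.
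\bibitem{LL} S. Li and J.-M. Liu, Opposite post-processing orders of fermionic horizon channels and their quantum-resource monotonicity, arXiv:2608.08215.
\bibitem{Guo} M.-L. Guo, B. Li, and S.-M. Fei, arXiv:2410.20879.
\bibitem{HanHu} Y. Han and N. Hu, arXiv:2603.13980.
\bibitem{CCH} T. S. Cubitt, J. Chen, and A. W. Harrow, arXiv:0906.2547.
\bibitem{Duan} R. Duan, arXiv:0906.2527.
\bibitem{Tang} Z. Tang, C. Zhu, G. Bai, and X. Wang, Classical capacity and entanglement cost of the amplitude damping channel, arXiv:2609.28592.
\bibitem{OAI} OpenAI, Classical capacity and entropy inequalities for generalized amplitude damping, preprint (2026), github.com/openai/math.
\bibitem{Chapman} R. J. Chapman \emph{et al.}, Phys. Rev. A \textbf{97}, 012315 (2018).
\bibitem{Alsing} P. M. Alsing, I. Fuentes-Schuller, R. B. Mann, and T. E. Tessier, Phys. Rev. A \textbf{74}, 032326 (2006).
\bibitem{Watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, 2018), Chap.~3.
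\bibitem{Roga} W. Roga, M. Fannes, and K. \.Zyczkowski, Phys. Rev. Lett. \textbf{105}, 040505 (2010).
\bibitem{ML} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. \textbf{54}, 122203 (2013).
\bibitem{CY} I. L. Chuang and Y. Yamamoto, Phys. Rev. A \textbf{52}, 3489 (1995).
\bibitem{Rosgen} B. Rosgen, Computational distinguishability of quantum channels, arXiv:0909.3930, Sec.~3.6.2.
\end{thebibliography}

\end{document}
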